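\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Convergence rates for fractal conservation laws]
{A short proof of the convergence rates of the discontinuous Galerkin
method for fractal conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^1$ error estimates of
Cifani, Jakobsen and Karlsen for the piecewise constant discontinuous
Galerkin approximation of fractal conservation laws. A scalar differential
inequality takes the place of the Kuznetsov lemma, and one argument covers
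both the implicit-explicit and the fully explicit method. As a corollary,
the rate of the fully explicit method improves from $\min\{1/2,1-\lambda\}$
to $1/2$ for every order $\lambda\in(0,1)$ of the diffusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the numerical approximation of the fractal conservation
law
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+\partial_xf(u)=g[u]&\text{in }\R\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R.
\end{cases}
\end{equation}
Throughout, $f$ is Lipschitz continuous, $u_0\in L^1(\R)\cap BV(\R)$, and
$g=-(-\partial_x^2)^{\lambda/2}$ with $\lambda\in(0,1)$. Thus, for a
constant $c_\lambda>0$,
\[
g[v](x)=\int_\R\big(v(x+z)-v(x)\big)\,d\mu(z),\qquad
d\mu(z)=c_\lambda\frac{dz}{|z|^{1+\lambda}}.
\]

A diffusion of order less than one does not prevent shocks \cite{ADV}, and
\eqref{eq} has to be understood in the entropy sense of Alibaud \cite{A}.
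Convergence of monotone schemes is due to Droniou \cite{D}. Rates were
obtained by Cifani, Jakobsen and Karlsen \cite{CJK} in their study of the
discontinuous Galerkin (DG) method. Their main convergence result,
\cite[Theorem 4.4]{CJK}, concerns piecewise constant elements. It bounds the
$L^1$ error by $O(\sqrt{\dx})$ when the diffusion is treated implicitly, and
by $O(\sqrt{\dx}+\dx^{1-\lambda})$ when it is treated explicitly. Cifani and
Jakobsen \cite{CJ}, building on \cite{ACJ}, later analyzed related schemes
for degenerate diffusions of order up to two, again with weaker estimates in
the explicit case. More recent work deals with stochastic forcing \cite{KV},
smooth solutions \cite{LG}, and continuous finite elements \cite{BGN}.

The proofs in \cite{CJK,CJ} follow Kuznetsov \cite{K}. Space and time are
both doubled and mollified, a general lemma bounds the error by fourfold
integrals and boundary terms, and these are estimated one at a time with the
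help of discretized test functions. The argument in \cite{CJK} also needs the
Lipschitz continuity in time of the exact solution. It takes the estimates of
the local terms from \cite{HR} and the analysis of the implicit step from
\cite{D}.

In this paper we prove \cite[Theorem 4.4]{CJK}, under the same hypotheses,
directly from the definitions. There are two steps. First, we put the
convective and the nonlocal discretization errors into a single continuous
entropy flux, so that one integration by parts estimates them together.
Second, we show that the spatially mollified distance $a_n(t)$ between the
$n$-th iterate and $u(\cdot,t)$ satisfies
\[
a_{n+1}+\dt\,a_{n+1}'\le a_n+R\,\dt
\]
with a small constant $R$. The corresponding equation has a quadratic
polynomial as a solution, and comparison with it gives the theorem. No
mollification in time, discretized test function, or modulus of continuity of
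$u$ is needed. We then deduce in a few lines that the term $\dx^{1-\lambda}$
can be dropped. The explicit rate was suspected in \cite{CJK} not to be
optimal, and we know of no earlier proof of the rate $1/2$ for all
$\lambda\in(0,1)$.

Several ideas are borrowed. The doubling of the space variable is as in
\cite{K}, inequality \eqref{mono} is that of Crandall and Majda \cite{CM},
and the cancellation \eqref{kato} is the one used in \cite{A,CJK}. Entropy
inequalities with errors in divergence form were systematized by Bouchut and
Perthame \cite{BP}. The comparison in the variables $(n,t)$ comes from
nonlinear semigroup theory \cite{B,CE,Ko}; see especially Nochetto and
Savar\'e \cite{NS}, whose results cover time discretizations of conservation
laws. The final corollary uses a discrete form of Chernoff's $\sqrt n$ lemma
\cite{C,MO}. What is added here is the flux of Lemma \ref{lem:scheme}, which
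makes the semigroup comparison applicable to the fully discrete methods. None
of the cited results is assumed in the proofs.

\section{The DG method with piecewise constant elements}

Let $x_i=i\dx$, $I_i=[x_i,x_{i+1})$, $t_n=n\dt$ and $T=N\dt$. A \emph{grid
function} $U$ is a function on $\R$ with a constant value $U_i$ on each cell
$I_i$. We write $P$ for the operator that replaces a function by its cell
averages, $\|\cdot\|$ for the norm of $L^1(\R)$, and $a\vee b$, $a\wedge b$
for the maximum and the minimum.

The numerical flux $F(a,b)$ is non-decreasing in $a$, non-increasing in $b$,
and satisfies $F(a,a)=f(a)$. It has Lipschitz constants $F_1$ in $a$ and
$F_2$ in $b$, and we set $\ell=F_1+F_2$. With the notation
$F(U)_i=F(U_{i-1},U_i)$ and $(DU)_i=(U_{i+1}-U_i)/\dx$, the two methods of
\cite{CJK} read
\begin{equation}\label{scheme}
U^{n+1}=U^n-\dt\,DF(U^n)+\dt\,Pg[U^*],\qquad U^0=Pu_0.
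\end{equation}
They differ in the choice of $U^*$ and in the CFL condition, which is always
assumed:
\begin{align*}
&\text{implicit-explicit method:}&&U^*=U^{n+1},&&\nu\le1,\\
&\text{fully explicit method:}&&U^*=U^{n},&&\nu+d\,\dt\le1.
\end{align*}
Here $\nu=\ell\dt/\dx$, $d=d_\lambda\dx^{-\lambda}$ and
$d_\lambda=\int_\R(|z|\wedge1)\,d\mu(z)$. As is implicit in \cite{CJK}, we
take $\ell>0$, so that $\dt\le\dx/\ell$.

Put $H(U)=\nu U-\dt\,DF(U)$. Then \eqref{scheme} becomes
\begin{equation}\label{scheme2}
U^{n+1}=(1-\nu)U^n+H(U^n)+\dt\,Pg[U^*].
\end{equation}
By the assumptions on $F$, the value $H(U)_i$ is non-decreasing in $U_{i-1}$,
$U_i$ and $U_{i+1}$. Hence $H(U)$ and $H(W)$ both lie between $H(U\wedge W)$
and $H(U\vee W)$, and so
\begin{equation}\label{mono}
|H(U)-H(W)|\le\nu|U-W|-\dt\,D\big(F(U\vee W)-F(U\wedge W)\big).
\end{equation}

Our estimates are expressed in terms of the constants
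\[
V=|u_0|_{BV},\qquad G=d_\lambda V^\lambda(2\|u_0\|)^{1-\lambda},\qquad
L=\ell V+G.
\]

\begin{proposition}\label{prop}\emph{(Stability)}
For both methods, $U^n\mapsto U^{n+1}$ is a well defined map on integrable
grid functions which does not increase $L^1$ distances. Moreover,
\[
\|U^n\|\le\|u_0\|,\quad |U^n|_{BV}\le V,\quad \|g[U^n]\|\le G,\quad
\|U^{n+1}-U^n\|\le L\dt.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:g}, $Pg[U]=JU-dU$ for a linear operator $J$ of norm at most
$d$. Hence $1+d\,\dt-\dt\,J$ is invertible, and the implicit step is uniquely
solvable. Integrating \eqref{mono} gives $\|H(U)-H(W)\|\le\nu\|U-W\|$. By
\eqref{scheme2}, the distance $e_n$ between two solutions therefore satisfies
\[
(1+d\,\dt)e_{n+1}\le(1-\nu)e_n+\nu e_n+d\,\dt\,e_{n+1}
\]
for the implicit-explicit method, and
\[
e_{n+1}\le(1-\nu-d\,\dt)e_n+\nu e_n+d\,\dt\,e_n
\]
for the fully explicit one. In both cases $e_{n+1}\le e_n$. Since $P$
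increases neither the norm nor the variation, the first two bounds follow by
comparing $U^n$ with the solutions $0$ and $U^n(\cdot+\dx)$. The third then
follows from Lemma \ref{lem:g}, and the fourth from \eqref{scheme} and
$\|DF(U^n)\|\le\ell V$.
\end{proof}

\section{Convergence to the entropy solution}

Let $\sgn0=0$ and
\[
q(a,k)=\sgn(a-k)\big(f(a)-f(k)\big)=f(a\vee k)-f(a\wedge k).
\]
The function $q$ is symmetric. It has Lipschitz constant $\ell$ in each
variable, because $f$ does and because
\begin{equation}\label{split}
|a\vee k-b\vee k|+|a\wedge k-b\wedge k|=|a-b|.
\end{equation}
We use the notion of solution of \cite{CJK}.

\begin{definition}
A BV entropy solution of \eqref{eq} is a bounded function
$u\in C([0,T];L^1(\R))\cap L^\infty(0,T;BV(\R))$ such that
\begin{equation}\label{entropy}
\begin{split}
&\int_0^T\!\!\int_\R|u-k|\varphi_t+q(u,k)\varphi_y
+\sgn(u-k)g[u]\varphi\,dy\,dt\\
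&\qquad+\int_\R|u_0(y)-k|\varphi(y,0)-|u(y,T)-k|\varphi(y,T)\,dy\ge0
\end{split}
\end{equation}
whenever $k\in\R$ and $0\le\varphi\in C_c^\infty(\R\times[0,T])$.
\end{definition}

Here $g[u]$ is integrable by Lemma \ref{lem:g}. Letting $\varphi$ concentrate
at $t=0$, with $k$ large and of either sign, we see that $u(\cdot,0)=u_0$.

Our first lemma is a pointwise counterpart of \eqref{entropy} for the
numerical solution. The operators $D$ and $P$ do not appear in it. The price
is an error of size $\dx$ in the entropy flux.

\begin{lemma}\label{lem:scheme}
For each $n$ there is a Borel function $\Psi(x,k)$, locally absolutely
continuous in $x$, such that for all $k\in\R$ and almost all $x$,
\begin{gather}
|U^{n+1}-k|-|U^n-k|+\dt\,\partial_x\Psi\le\dt\,\sgn(U^{n+1}-k)\,g[U^*],
\label{point}\\
|\Psi(x,k)-q(U^{n+1}(x),k)|\le r(x),\label{fluxerr}
\end{gather}
where $r$ does not depend on $k$ and $\|r\|\le3L\dx$.
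\end{lemma}

\begin{proof}
Let $\sigma=\sgn(U^{n+1}-k)$, $S=\sigma g[U^*]$ and
$Q=F(U^n\vee k)-F(U^n\wedge k)$. Subtract $k=(1-\nu)k+H(k)$ from
\eqref{scheme2}, multiply by the grid function $\sigma$, and apply
\eqref{mono} with $W=k$. This gives
\[
|U^{n+1}-k|\le|U^n-k|-\dt\,DQ+\dt\,PS.
\]
Now define
\[
\Psi(x,k)=Q_i+(x-x_i)(DQ)_i+\int_{x_i}^x(S-PS)\,d\xi\qquad
\text{for }x\in I_i.
\]
Since $S-PS$ has mean zero on every cell, $\Psi$ is continuous at the nodes.
Its derivative is $DQ+S-PS$, which proves \eqref{point}.

The first two terms of $\Psi$ form a convex combination of $Q_i$ and
$Q_{i+1}$. By \eqref{split}, these two numbers differ from $q(U^n_i,k)$ by at
most $F_1|U_i^n-U_{i-1}^n|$ and $F_2|U_{i+1}^n-U_i^n|$, respectively. So
\eqref{fluxerr} holds with the grid function
\[
r_i=F_1|U_i^n-U_{i-1}^n|+F_2|U_{i+1}^n-U_i^n|+\ell|U_i^{n+1}-U_i^n|
+2\int_{I_i}|g[U^*]|\,d\xi.
\]
By Proposition \ref{prop},
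$\|r\|\le\ell V\dx+\ell L\dt+2G\dx\le3L\dx$.
\end{proof}

From now on $u$ is a BV entropy solution. For $\epsilon>0$, choose
$0\le\omega\in C_c^\infty(-\epsilon,\epsilon)$ with $\|\omega\|=1$ and
$\|\omega'\|\le2/\epsilon$, and write
\[
\langle w\rangle=\iint_{\R^2}\omega(x-y)\,w(x,y)\,dx\,dy.
\]
In double integrals, $U^n$ and $g[U^n]$ are evaluated at $x$, the functions
$u$ and $g[u]$ at $(y,t)$, and $\omega'$ at $x-y$. We set
\[
a_n(t)=\langle|U^n-u|\rangle,\qquad \sigma_n=\sgn(U^n-u).
\]
Each $a_n$ is continuous on $[0,T]$, and
\begin{equation}\label{close}
\big|a_n(t)-\|U^n-u(\cdot,t)\|\big|\le\langle|U^n(x)-U^n(y)|\rangle
\le V\epsilon.
\end{equation}

\begin{lemma}\label{lem:exact}
For each $n$, in the sense of distributions on $(0,T)$,
\[
a_n'\le-\iint\omega'\,q(U^n,u)\,dx\,dy-\langle\sigma_n\,g[U^n]\rangle.
\]
\end{lemma}

\begin{proof}
In \eqref{entropy} take $k=U^n(x)$ and $\varphi=\omega(x-y)\psi(t)$ with
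$0\le\psi\in C_c^\infty(0,T)$, and integrate in $x$. This gives the claim
with $g[u]$ in place of $g[U^n]$. To exchange the two, let
$w(x,y)=U^n(x)-u(y,t)$ and $w^z(x,y)=w(x+z,y+z)$. The weight $\omega(x-y)$ is
invariant under this shift, so for almost every $t$,
\begin{equation}\label{kato}
\begin{split}
\langle\sigma_n(g[U^n]-g[u])\rangle
&=\int_\R\langle\sgn(w)(w^z-w)\rangle\,d\mu(z)\\
&\le\int_\R\big(\langle|w^z|\rangle-\langle|w|\rangle\big)\,d\mu(z)=0.
\end{split}
\end{equation}
Lemma \ref{lem:g} justifies the change in the order of integration.
\end{proof}

We can now prove the error estimates.

\begin{theorem}\label{main}\emph{(Convergence)}
Let $u_0\in L^1(\R)\cap BV(\R)$ and let $u$ be a BV entropy solution of
\eqref{eq}. There is a constant $c_T$, depending only on $T$, $\lambda$,
$\ell$, $\|u_0\|$ and $|u_0|_{BV}$, such that
\begin{itemize}
\item[\emph{a)}] the implicit-explicit method satisfies
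\[
\|u(\cdot,T)-U^N\|\le c_T\sqrt{\dx};
\]
\item[\emph{b)}] the fully explicit method satisfies
\[
\|u(\cdot,T)-U^N\|\le c_T\big(\sqrt{\dx}+\dt^{1-\lambda}\big).
\]
\end{itemize}
\end{theorem}

Since $\dt\le\dx/\ell$, one may replace $\dt^{1-\lambda}$ by
$\dx^{1-\lambda}$, and the statement is then \cite[Theorem 4.4]{CJK}.

\begin{proof}
\emph{The differential inequality.} Put $k=u(y,t)$ in \eqref{point}, multiply
by $\omega(x-y)$, integrate by parts in $x$, and integrate in $y$:
\[
\frac{a_{n+1}-a_n}{\dt}\le\iint\omega'\,\Psi(x,u)\,dx\,dy
+\langle\sigma_{n+1}\,g[U^*]\rangle.
\]
Add the inequality of Lemma \ref{lem:exact} at level $n+1$ and use
\eqref{fluxerr}. We obtain
\begin{equation}\label{ode}
\frac{a_{n+1}-a_n}{\dt}+a_{n+1}'
\le\|\omega'\|\,\|r\|+\|g[U^*-U^{n+1}]\|
\le R:=\frac{6L\dx}{\epsilon}+\theta.
\end{equation}
Here $\theta=0$ for the implicit-explicit method. For the fully explicit one,
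Proposition \ref{prop} and Lemma \ref{lem:g} allow us to take
$\theta=d_\lambda(2V)^\lambda(2L\dt)^{1-\lambda}$.

\emph{The values at $t=0$ and $n=0$.} We claim that
\begin{equation}\label{data}
a_n(0)\le a_0(0)+Lt_n,\qquad a_0(t)\le a_0(0)+Lt.
\end{equation}
The first bound holds because $\|U^n-U^0\|\le Lt_n$. For the second, note
that for every $k$,
\begin{align*}
-\int_\R\omega'(x-y)\,q(U^0(x),k)\,dx
&=\sum_i\omega(x_i-y)\big(q(U_i^0,k)-q(U_{i-1}^0,k)\big)\\
&\le\ell\sum_i\omega(x_i-y)\,|U_i^0-U_{i-1}^0|.
\end{align*}
Taking $k=u(y,t)$ and integrating in $y$, we get $a_0'\le\ell V+G=L$ from
Lemma \ref{lem:exact}.

\emph{Comparison.} The polynomials
\[
b_n(t)=a_0(0)+Rt+L\epsilon+\frac L\epsilon\big((t_n-t)^2+t\,\dt\big)
\]
satisfy $b_{n+1}+\dt\,b_{n+1}'=b_n+R\,\dt$. Hence \eqref{ode} gives
\[
\dt\,\big(e^{t/\dt}(a_{n+1}-b_{n+1})\big)'\le e^{t/\dt}(a_n-b_n).
\]
By \eqref{data} and the inequality $s\le\epsilon+s^2/\epsilon$, we have
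$a_0\le b_0$ on $[0,T]$, and $a_n(0)\le b_n(0)$ for all $n$. A continuous
function with non-positive distributional derivative is non-increasing, so
induction on $n$ shows that $a_n\le b_n$ on $[0,T]$. Take $n=N$ and $t=T$,
and apply \eqref{close} to $a_N(T)$ and to $a_0(0)$:
\[
\|u(\cdot,T)-U^N\|\le\|u_0-Pu_0\|+(2V+L)\epsilon
+\frac{LT(6\dx+\dt)}{\epsilon}+T\theta.
\]
Finally, $\|u_0-Pu_0\|\le(V\dx)\wedge(2\|u_0\|)\le(2V\|u_0\|\dx)^{1/2}$ and
$\dt\le\dx/\ell$. The choice $\epsilon=\sqrt{\dx}$ gives both estimates.
\end{proof}

The extra term in b) disappears when the time step is refined on a fixed
spatial grid. Such a refinement changes the numerical solution only by
$O(\sqrt{\dt})$, which leads to the following improvement.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the fully explicit method
converges with rate $1/2$ for every $\lambda\in(0,1)$:
\[
\|u(\cdot,T)-U^N\|\le\big(c_T+L\sqrt{T/\ell}\,\big)\sqrt{\dx}.
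\]
\end{corollary}

\begin{proof}
Write the method as $U^{n+1}=E(U^n)$. Let $M$ be a positive integer and
$\alpha=1/M$. Let $Z^j$ be the fully explicit solution with time step
$\alpha\dt$, which also satisfies the CFL condition. Then
\[
Z^{j+1}=(1-\alpha)Z^j+\alpha E(Z^j),\qquad
U^{n+1}=(1-\alpha)U^{n+1}+\alpha E(U^n).
\]
Since $E$ does not increase distances and the square is convex, the numbers
$p_{j,n}=\|Z^j-U^n\|^2$ satisfy
$p_{j+1,n+1}\le(1-\alpha)p_{j,n+1}+\alpha p_{j,n}$. It follows that
\[
p_{j,n}\le(L\dt)^2\big((n-\alpha j)^2+\alpha j\big).
\]
Indeed, this holds when $j=0$ or $n=0$ by Proposition \ref{prop}. The step
from $j$ to $j+1$ is the inequality
$(1-\alpha)s^2+\alpha(s-1)^2\le(s-\alpha)^2+\alpha$ with $s=n+1-\alpha j$.
In particular, $\|Z^{MN}-U^N\|\le L\sqrt{T\dt}$. Applying Theorem
\ref{main}~b) to $Z$, we find
\[
\|u(\cdot,T)-U^N\|\le c_T\big(\sqrt{\dx}+(\dt/M)^{1-\lambda}\big)
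+L\sqrt{T\dt}.
\]
Let $M\to\infty$ and use $\dt\le\dx/\ell$.
\end{proof}

\appendix
\section{A technical lemma}

The two elementary facts below correspond to
\cite[Lemma A.1 and Proposition 4.1]{CJK}.

\begin{lemma}\label{lem:g}
If $v\in L^1(\R)\cap BV(\R)$, then
\[
\|g[v]\|\le\int_\R\|v(\cdot+z)-v\|\,d\mu(z)
\le d_\lambda|v|_{BV}^\lambda(2\|v\|)^{1-\lambda}.
\]
On integrable grid functions, $Pg[U]=JU-dU$, where $J$ is linear and
$\|JU\|\le d\|U\|$.
\end{lemma}

\begin{proof}
By scaling, $\int_\R(a|z|\wedge b)\,d\mu(z)=d_\lambda a^\lambda b^{1-\lambda}$
for $a,b\ge0$. The first claim follows, because
$\|v(\cdot+z)-v\|\le(|v|_{BV}|z|)\wedge(2\|v\|)$.

For a grid function, only those $z$ for which $x+z$ lies outside the cell of
$x$ contribute to $g[U](x)$. Hence
\[
(Pg[U])_i=\sum_{j\ne0}\gamma_j(U_{i+j}-U_i),\qquad
\gamma_j=\frac1{\dx}\int_{I_0}\mu(I_j-x)\,dx\ge0.
\]
The set of $x\in I_0$ with $x+z\notin I_0$ has measure $|z|\wedge\dx$, so
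\[
\sum_{j\ne0}\gamma_j=\frac1{\dx}\int_\R(|z|\wedge\dx)\,d\mu(z)=d.
\]
It remains to set $(JU)_i=\sum_{j\ne0}\gamma_jU_{i+j}$.
\end{proof}

\end{document}
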